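\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{{\mathfrak A}}
\newcommand{\F}{{\mathfrak F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator*{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{fprobl}{First Problem}
\newtheorem*{sprobl}{Second Problem}
\newtheorem*{klemma}{Key Lemma}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}

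\title{Lifting formulas for outer actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\section*{Introduction}

All associative algebras below are unital and defined over~$\C$, and each of them is also regarded as a Lie algebra under the commutator. A trace $\Tr$ on such an algebra~$\A$ and derivations $D_1,\dots,D_n$ determine an $n$-cocycle with values in~$\A^*$,
\begin{equation}\label{alpha}
\alpha(A_1,\dots,A_n)(A)=\Alt_{A_i}\Alt_{D}\Tr(D_1A_1\cdots D_nA_n\cdot A).
\end{equation}
A \emph{lifting} of $\alpha$ is a scalar $(n+1)$-cocycle which the canonical map $\theta\colon H^{n+1}(\A;\C)\to H^n(\A;\A^*)$ takes to the class of~$\alpha$; see \cite[2.1]{Sh1}. Shoikhet \cite[Theorem~2.3]{Sh2} constructed a lifting $\Psi_{n,1}$, together with cocycles $\Psi_{n,l}$ of all degrees $n+2l-1$, under three hypotheses:

1) $\Tr\circ D_i=0$;

(i) $[D_i,D_j]=\ad Q_{ij}$ for some $Q_{ij}=-Q_{ji}\in\A$;

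(ii) $\Alt_{i,j,k}D_k(Q_{ij})=0$.

By the first two, $D_1\wedge\dots\wedge D_n$ is a cycle of a very special kind in the Lie algebra of trace-preserving derivations modulo inner ones. The passage to arbitrary cycles was proposed in \cite[2.4]{Sh1}, and was left open there for $n>2$. We solve the following problems.

\begin{fprobl}
Drop the hypotheses \emph{1), (i), (ii)}, and determine the chains for which a lifting always exists.
\end{fprobl}

\begin{sprobl}
Classify the cocycles given by the trace of a universal expression in the arguments, the elements $Q_{ij}$, and their derivatives.
\end{sprobl}

Here is the answer. Let $\g$ be any Lie algebra with a homomorphism to the Lie algebra $\Out\A$ of derivations modulo inner ones. It gives a $3$-cocycle $\omega$ of $\g$ with values in the center of~$\A$, which is Hochschild's obstruction~\cite{H}; hypothesis (ii) says that $\omega=0$. For an $n$-chain $c_n$ of $\g$ with coefficients in traces, consider the equations
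\begin{equation}\label{tw}
\partial c_n=0,\qquad \partial c_{n-2}=\iota_\omega c_n,\qquad
\partial c_{n-4}=\iota_\omega c_{n-2},\qquad\dots
\end{equation}
in the unknown chains $c_{n-2},c_{n-4},\dots$. Every solution gives, by a closed formula, a lifting of $\alpha(c_n)$ and cocycles of all degrees $n+2l-1$ (Theorem~1.3). Conversely, for any $\g$, any $\omega$ and any module of coefficients there is an algebra on which $\alpha(c_n)$ has a lifting \emph{only if} \eqref{tw} is solvable, and on which our cocycles satisfy no linear relations in cohomology except the evident ones (Theorem~2.3). So \eqref{tw} is the exact condition on $\g$, $\omega$ and $c_n$, although a particular algebra may of course have further liftings. Finally, if $\dim\g<\infty$, every universal formula for a cocycle is one of ours up to a coboundary (Theorem~2.4).

The theorem of \cite{Sh2} is the case of an abelian $\g$, a single monomial $c_n$, an invariant trace and $\omega=0$. In that setting (ii) cannot simply be omitted, for any $n\ge3$ and any $l\ge1$ (Corollary~2.5). Subsection~2.2 gives an explicit counterexample, made of pseudodifferential symbols on a quantum torus. For nonabelian $\g$ there are obstructions of arbitrarily high order (Example~2.3).

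The case of two derivations goes back to \cite{KLR} and \cite{Sh1}. In \cite{Sh3} the cocycles of \cite{Sh2}, under the same three hypotheses, were shown to generate the cohomology of finite matrices over differential operators. In cyclic cohomology, genuine actions of Lie algebras, and also connections whose curvature satisfies the Bianchi identity, were treated by Connes \cite[Ch.~III]{C}; see also Gorokhovsky~\cite{G}. The work closest to Theorem~1.3 is that of Mathai and Stevenson~\cite{MS}, who map the cyclic complex of a bundle of trace class operators to a twisted de~Rham complex. Section~1 adapts these ideas to outer actions by means of Quillen's Chern--Simons cochains~\cite{Q}. The main work of the paper is in Theorems~2.3 and~2.4, whose proofs are completed in Section~3.

\section{Case of an arbitrary outer action}

\subsection{}
A \emph{type} $(\g,Z,\omega,M)$ consists of a Lie algebra $\g$, a commutative algebra $Z$ on which $\g$ acts by derivations, a cocycle $\omega\in C^3(\g;Z)$, and a module $M$ over the smash product $U_Z=Z\rtimes U$, where $U=U\g$.

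\begin{defin}
An \emph{outer action} on a $Z$-algebra $\A$ consists of derivations $D_x$, linear in $x\in\g$ and compatible with the action on $Z$, and of a map $Q\colon\wedge^2\g\to\A$, such that
\begin{gather}
[D_x,D_y]-D_{[x,y]}=\ad Q(x,y),\label{comm}\\
\sum_{\mathrm{cycl}}\bigl(D_xQ(y,z)-Q([x,y],z)\bigr)=\omega(x,y,z)\cdot1.\label{bian}
\end{gather}
A \emph{system} of the given type is an algebra with an outer action and a $Z$-linear trace $\Tr\colon\A\to M$ such that $\Tr(D_xA)=x\Tr A$.
\end{defin}

Every homomorphism $\g\to\Out\A$ gives a system. Choose $D$ and $Q$ satisfying \eqref{comm}, let $Z$ be the center of $\A$, define $\omega$ by \eqref{bian}, and put $M=\A/[\A,\A]$; then $M^*$ is the space of all traces. The hypotheses 1), (i), (ii) describe the systems of type $(\C^n,\C,0,\C)$. The matrix algebra $\gl_N(\A)$ over a system is a system of the same type.

Write $C^p=C^p(\g;M)$, with differential $d$. By a \emph{$p$-chain} we mean an element of $C_p=(C^p)^*$. This space contains $\wedge^p\g\otimes M^*$, and equals it if $\dim\g<\infty$. The operators $\partial$ and $\iota_\omega$ are the transposes of $d$ and of left multiplication by~$\omega$. As a function of the derivations, \eqref{alpha} is an element of $C^n$; applying $c_n\in C_n$ to it we obtain $\alpha(c_n)$.

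\begin{defin}
Let $\T_n=C_n\oplus C_{n-2}\oplus\cdots$, so that $\T_{n-2}\subset\T_n$. The maps
$$
\partial-\iota_\omega\colon\T_n\to\T_{n-1}\subset\T_{n+1}
$$
form a complex $\T_0\to\T_1\to\cdots$, with cohomology $\cH^n$. Its cocycles, that is, the solutions $c=(c_n,c_{n-2},\dots)$ of \eqref{tw}, are called \emph{twisted $n$-cycles}.
\end{defin}

\subsection{}
We use the Koszul sign rule throughout. A \emph{curved algebra} is a nonnegatively graded algebra $\B$ with a derivation $\nabla$ of degree~$1$ and an element $Q\in\B^2$ such that $\nabla^2=\ad Q$. The element $\omega=\nabla Q$ is central, because $\ad\omega=[\nabla,\nabla^2]=0$. Let $\Tr$ be the projection onto $\B_\natural=\B/[\B,\B]$, and let $d$ be the differential induced there by~$\nabla$.

For a system we take $\B=C^*(\g;\A)$, with $\nabla$ given by the Chevalley--Eilenberg formula for the operators $D_x$. Then \eqref{comm} and \eqref{bian} read $\nabla^2=\ad Q$ and $\nabla Q=\omega$. In this case we compose $\Tr$ with the map $\B_\natural\to C^*(\g;M)$.

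Consider the algebra of cochains of the Lie algebra $\B^0$ with values in the trivial module $\B$, with differential $\delta$. An element has \emph{bidegree} $(p,m)$ if it is an $m$-cochain with values in degree~$p$. The identity map of $\B^0$ is an odd element $a$ of bidegree $(0,1)$, and $\delta a=-a^2$. Put
\begin{equation}\label{Phi}
\Phi=\int_0^1\Tr\bigl(a\,e^{F_t}\bigr)\,dt,\qquad F_t=Q+t\nabla a+(t^2-t)a^2 .
\end{equation}
Each component $\Phi_{p,m}$ is a finite sum, and it vanishes unless $p+m$ is odd.

\begin{lemma}
We have
\begin{equation}\label{trans}
(\delta+d-\omega)\Phi=\Tr\bigl(e^{Q+\nabla a}-e^Q\bigr).
\end{equation}
The right side has no components of bidegree $(p,m)$ with $p<m$. For $m\ge1$ its $(m,m)$-component is $\Tr(\nabla a)^m/m!$.
\end{lemma}

\begin{proof}
Let $\nabla_t=\delta+\nabla+t\ad a$. Since $F_t=Q+t(\delta+\nabla)a+t^2a^2$ and $(\delta+\nabla)^2=\ad Q$, we have $\nabla_tF_t=\omega$ and $\nabla_ta=\partial F_t/\partial t$. As $\omega$ is odd and central,
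$$
(\delta+d)\Tr(ae^{F_t})=\Tr\nabla_t(ae^{F_t})
=\frac{\partial}{\partial t}\Tr e^{F_t}+\omega\Tr(ae^{F_t}).
$$
Integration gives \eqref{trans}. The other claims hold because $Q$ and $\nabla a$ have bidegrees $(2,0)$ and $(1,1)$.
\end{proof}

\subsection{}
For a system $\A$ and $c\in\T_n$ define the scalar $m$-cochain
$$
\Psi_m(c)=\sum_p c_p(\Phi_{p,m}).
$$

\begin{theorem}
Let $c$ be a twisted $n$-cycle. On every system, $\Psi_{n+2l-1}(c)$ is a cocycle for all $l\ge1$, and $\pm\,n!\,\Psi_{n+1}(c)$ is a lifting of $\alpha(c_n)$. The assignment $c\mapsto\Psi_{n+1}(c)$ induces a map $\cH^n\to H^{n+1}(\A;\C)$.
\end{theorem}

\begin{proof}
Apply an arbitrary $c\in\T_n$ to the $(n+2)$-cochain part of \eqref{trans}. The right side contributes nothing, so
\begin{equation}\label{chain}
\delta\Psi_{n+1}(c)=\pm\Psi_{n+2}\bigl((\partial-\iota_\omega)c\bigr).
\end{equation}
A twisted $n$-cycle is also a twisted $(n+2l-2)$-cycle. This proves everything except the claim about lifting.

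Adjoin to our algebra of cochains, as an ideal of square zero, the cochains which depend linearly on one more argument $A\in\A$. On this ideal let $\delta$ be the differential with coadjoint coefficients. The map $\theta$, which substitutes $A$ for the first argument and is zero on the ideal, is an odd derivation. It anticommutes with $\nabla$, and by Cartan's formula with $\delta$. Put $\bar a=\theta a$. Then $\alpha(c_n)=\pm c_n\Tr(\bar a(\nabla a)^n)$.

The proof of Lemma~1.2 remains valid with $\delta+\theta$ in place of $\delta$ and $F_t+t\bar a$ in place of $F_t$. The terms linear in $\bar a$ give
$$
\theta\Phi+(\delta+d-\omega)\Phi'=\Tr\bigl(\bar a\,e^{Q+\nabla a}\bigr)
$$
for a certain $\Phi'$. Take the $n$-cochain part and apply $c$, which kills the image of $d-\omega$. On the right only $\pm\alpha(c_n)/n!$ survives.
\end{proof}

\begin{example}
For $n=2$ we get $\Phi_{2,3}=\frac16\Tr\bigl(a(\nabla a)^2-Qa^3\bigr)$, which is proportional to the $3$-cocycle of \cite{KLR} and \cite{Sh1}. For three derivations satisfying 1) and (i), hypothesis (ii) may be replaced by the existence of traces $T_1,T_2,T_3$ with $\Tr(\omega_{123}A)=\sum T_i(D_iA)$.
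\end{example}

\begin{corollary}
If $\omega$ is a coboundary, then $\alpha(c_n)$ has a lifting for every cycle~$c_n$. In particular, if the center of $\A$ is $\C$ and $\Tr1\ne0$, then every cycle of the Lie algebra of trace-preserving derivations modulo inner ones can be lifted.
\end{corollary}

\begin{proof}
If $\omega=d\beta$, replace $Q$ by $Q-\beta$. In the special case, the trace of \eqref{bian} gives $\omega=d(\Tr Q/\Tr 1)$.
\end{proof}

\section{Obstructions and uniqueness}

\subsection{}
We use the standard notation $C^\lambda_*$, $b$, $b'$, $B$, $S$ of cyclic homology~\cite{L}. Let $\gl_\infty(R)$ be the Lie algebra of finite matrices over an algebra~$R$. By the Loday--Quillen--Tsygan theorem \cite[10.2]{L}, the map
$$
\tr(A_0\wedge\dots\wedge A_n)=\Alt_{A_1,\dots,A_n}\sum_{i_0,\dots,i_n}
(A_0)_{i_0i_1}\otimes(A_1)_{i_1i_2}\otimes\dots\otimes(A_n)_{i_ni_0}
$$
induces an isomorphism from the primitive part of $H_{n+1}(\gl_\infty(R))$ onto $HC_n(R)$. We call a cycle \emph{primitive} if its class is primitive.

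\begin{lemma}
Let $\A$ be a system, let $z$ be a primitive $(n+1)$-cycle of $\gl_\infty(\A)$, and put $\xi_p=\Phi_{p,n+1}(z)$. Then the following holds for all large $N$: if $c\in C_{n+1}$ and $c(d\xi_n-\omega\xi_{n-2})\ne0$, then $\alpha(c)$ has no lifting on $\gl_N(\A)$.
\end{lemma}

\begin{proof}
Choose $k$ such that $z$ is already a primitive cycle of $\gl_k(\A)$, and let $e=\mathrm{diag}(1_k,-1_k)$. This matrix commutes with $\gl_k(\A)$, so $e\wedge z$ is a cycle. We first show that it is a boundary in $\gl_\infty(\A)$.

The reduced coproduct of its class is $[e]\otimes[z]\pm[z]\otimes[e]$, and $[e]=0$ since $e$ is a sum of commutators. So $e\wedge z$ is primitive. Next, $\tr(e\wedge z)=1\otimes u$, where $u\in\A^{\otimes(n+1)}$ is the matrix trace of the complete antisymmetrization of~$z$. Since $z$ is a cycle, $b'u=0$. Hence in the complex $C^\lambda_*(\A)$
$$
b(1\otimes1\otimes u)=1\otimes1\otimes b'u-1\otimes u=-1\otimes u .
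$$
Thus $e\wedge z$ is a boundary in $\gl_N(\A)$ for large $N$.

Now $e\otimes z$ is a cycle with adjoint coefficients. If $\Psi$ were a lifting of $\alpha(c)$, the value of $\alpha(c)$ on this cycle would be $\Psi(e\wedge z)=0$. But $e$ acts as the identity on the $D$-stable subalgebra $\gl_k(\A)$, so this value is $\pm c\bigl(\Tr(\nabla a)^{n+1}(z)\bigr)$. By the $(n+1,n+1)$-component of \eqref{trans}, it equals $\pm(n+1)!\,c(d\xi_n-\omega\xi_{n-2})\neq0$.
\end{proof}

\subsection{A counterexample}
Let $\Gamma$ be the group generated by $x_1,x_2$ and a central element $q$, with $x_1x_2=qx_2x_1$. It acts on
$$
O=\C((y_1^{-1}))\otimes\C((y_2^{-1})),
$$
where $x_i$ replaces $y_i$ by $y_i+1$ and $q$ acts trivially. The crossed product $\A=O\rtimes\Gamma$ is an algebra of pseudodifferential symbols on a quantum torus with variable parameter~$q$. Since residues are invariant under shifts, the coefficient of $y_1^{-1}y_2^{-1}\cdot1_\Gamma$ is a trace.

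Let $D_1,D_2$ be $\partial/\partial y_1,\partial/\partial y_2$, extended by zero on $\Gamma$, and put
$$
D_3|_O=0,\qquad D_3x_1=y_2x_1,\qquad D_3x_2=0,\qquad D_3q=-q .
$$
These formulas respect the relations. Hypotheses 1) and (i) hold, with $Q_{12}=Q_{13}=0$ and $Q_{23}=-y_1$. Thus $\omega_{123}=-1$.

We claim that \emph{for large $N$ the cocycle \eqref{alpha} has no lifting on $\gl_N(\A)$}. Let $f=y_1^{-1}y_2^{-1}$. The class $Bf\in HH_1(\A)$ is the image of
$$
df=-y_1^{-2}y_2^{-1}dy_1-y_1^{-1}y_2^{-2}dy_2\in\Omega^1_O=HH_1(O).
$$
The equation $g(y+1)-g(y)=y^{-2}$ has a solution in $\C((y^{-1}))$. Hence the $i$-th summand of $df$ is the difference of a form and its shift by~$x_i$. Inner automorphisms act trivially on $HH_1(\A)$, so $Bf=0$. By Connes' exact sequence $[f]=S\zeta$ for some $\zeta\in HC_2(\A)$.

Let $z$ be a primitive $3$-cycle representing $\zeta$. The cocycle $S\Tr$ is a nonzero multiple of $\Tr(A_0A_1A_2)$, and $\Phi_{0,3}=-\frac16\Tr a^3$. So $\xi_0$ is a nonzero multiple of $\Tr f=1$. As $d=0$ and $\omega\ne0$, Lemma~2.1 proves the claim.

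\subsection{}
A \emph{truncated cocycle} of degree $n\ge0$ is an element $\xi=(\xi_n,\xi_{n-2},\dots)$, $\xi_p\in C^p$, of the kernel of the map
\begin{equation}\label{trunc}
\xi\longmapsto(d\xi_p-\omega\xi_{p-2})_{p\le n-2}.
\end{equation}
Equivalently, $(d-\omega)\xi$ lies in degrees $>n$.

\begin{klemma}
For every type and every truncated cocycle $\xi$ of degree $n$, there are a system $\A$ of this type and a primitive $(n+1)$-cycle $z$ of $\gl_\infty(\A)$ such that $\Phi_{p,n+1}(z)=\xi_p$ for $p=n,n-2,\dots$.
\end{klemma}

The proof occupies Subsections 3.1--3.5.

\begin{theorem}
For every type there is a system $\A$ with the following properties for all $n$.

\emph{(a)} For $c_n\in C_n$, the cocycle $\alpha(c_n)$ has a lifting if and only if the equations \eqref{tw} have a solution.

\emph{(b)} The map $\cH^n\to H^{n+1}(\A;\C)$ is injective.
\end{theorem}

\begin{proof}
For each truncated cocycle $\xi$, of any degree, let $\A_\xi$ be a matrix algebra over the system of the Key Lemma, large enough to contain $z$ and to satisfy Lemma~2.1. Put
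$$
\A=\Bigl\{(A,A')\in\prod\A_\xi\times\prod\A_\xi\ :\ A-A'\in\bigoplus\A_\xi\Bigr\}.
$$
Define $D$ and $Q$ componentwise, and let $\Tr(A,A')=\sum_\xi\Tr(A_\xi-A'_\xi)$. This is a system. Under the embedding $A\mapsto(A,0)$ of $\A_\xi$, its cochains $\alpha$ and $\Phi$ restrict to those of $\A_\xi$.

(a) One direction is Theorem~1.3, and $0$-chains satisfy \eqref{tw} trivially. Let $c\in C_{n+1}$, and suppose that $\alpha(c)$ has a lifting on $\A$. It then has one on every $\A_\xi$. By Lemma~2.1, the functional $\xi\mapsto c(d\xi_n-\omega\xi_{n-2})$ vanishes on the kernel of \eqref{trunc}. So it factors through \eqref{trunc}, that is, it equals $-\sum_{p\le n-2}c_{p+1}(d\xi_p-\omega\xi_{p-2})$ for some chains $c_{p+1}$. Then $(c,c_{n-1},c_{n-3},\dots)$ is a twisted cycle.

(b) The differential $\T_{n-1}\to\T_n$ is the transpose of \eqref{trunc}. So if $[c]\ne0$ in $\cH^n$, then $c(\xi)\ne0$ for some truncated cocycle $\xi$. The cocycle $\Psi_{n+1}(c)$ takes the value $c(\xi)$ on the cycle $z$ of $\A_\xi$.
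\end{proof}

\begin{example}
The successive obstructions to \eqref{tw} are Massey products with $\omega$, as in twisted cohomology~\cite{AS}. Let us show that all orders occur, even for $Z=M=\C$. Let $V$ be the sum of a symplectic space $(V',s)$ of dimension $2r$ and of a space with basis $w_1,\dots,w_r$. Define $\nu V'=0$, $\nu w_1=0$ and $\nu w_{j+1}=w_j$. Let $\g=\C t\ltimes V$, where $V$ is abelian and $t$ acts by $\nu$, and let $\omega=t^*\wedge s$.

Both $\partial$ and $\iota_\omega$ vanish on $\wedge V$. For $u\in\wedge V$ we have $\partial(t\wedge u)=\pm\nu u$ and $\iota_\omega(t\wedge u)=\iota_su$, and $\nu$ commutes with $\iota_s$. Take $n=2r+2$, a generator $o$ of $\wedge^{2r}V'$, and $c_n=t\wedge o\wedge w_1$. The chains $c_{n-2j}=\pm t\wedge\iota_s^jo\wedge w_{j+1}$, $j<r$, solve the first $r$ equations~\eqref{tw}. A solution of the first $r+1$ equations would give $u\in V$ with $\nu^ru=\pm\iota_s^r(o\wedge w_1)\ne0$. This is impossible, since $\nu^r=0$ on~$V$.
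\end{example}

\subsection{}
We turn to the Second Problem. Fix a type, and an algebra $\F$ with an outer action such that $\F=Z\oplus\overline\F$ as a $Z$-module. A \emph{system over $\F$} is a system $\A$ with a homomorphism of $Z$-algebras $\F\to\A$ which respects $D$ and~$Q$.

\begin{defin}
A \emph{formula} of degree $m\ge1$ with coefficients in $\F$ is a finite sum of expressions
$$
\Alt_A\,\mu\Tr(u_1\cdot\cD_1A_1\cdots u_m\cdot\cD_mA_m),
$$
where $\mu\in M^*$, $u_i\in\F$, and each $\cD_i$ is a product, possibly empty, of operators~$D_x$. Two formulas are identified if they agree on all systems over~$\F$.
\end{defin}

The main case is the universal $\F$, generated over $Z$ by the values of $Q$ and their derivatives, subject only to the axioms of an outer action. Every system is a system over it. Here $Z$ is a direct summand of $\F$, because $\F$ maps to the algebra of Subsection~3.5, which has a $Z$-linear retraction onto~$Z$. Another case is $\F=Z=\C$, $\omega=0$, $Q=0$. The systems over this $\F$ are those with $Q=0$; we call them \emph{flat}.

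\begin{theorem}
Let $\dim\g<\infty$. A formula of degree $n+1$ which is a cocycle on all systems over $\F$ is the sum of $\Psi_{n+1}(c)$, for a twisted $n$-cycle $c$, and of the coboundary of a formula. The class of $c$ in $\cH^n$ is uniquely determined.
\end{theorem}

This is proved in Subsection~3.6.

\subsection{Case of an abelian $\g$}
Let $\g=\C^n$ and $v=D_1\wedge\dots\wedge D_n$. Denote by $\Psi^0_{n,l}$ the cocycle \cite[(7)]{Sh2}, to which $\Psi_{n,l}$ reduces when $Q=0$. In its definition the sequence $(\tilde a_i)$ is understood to be $(a_i)$ with one zero deleted from the first run of zeros.

\begin{corollary}
Let $l\ge1$.

\emph{(a)} Under the hypotheses \emph{1), (i), (ii)}, the cocycle $\Psi_{n,l}$ is cohomologous to a nonzero multiple of $\Psi_{n+2l-1}(v)$.

\emph{(b)} Let $n\ge3$. No linear combination of alternated traces of words in the $A_i$, the $Q_{ij}$ and their derivatives both reduces to $\Psi^0_{n,l}$ for $Q=0$ and is a cocycle whenever \emph{1)} and \emph{(i)} hold.
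\end{corollary}

\begin{proof}
First let $Q=0$. Put $\mathsf x=\nabla a$ and $\mathsf y=a^2$, and let $W_{n,l}$ be the sum of all words with $n$ letters $\mathsf x$ and $l$ letters $\mathsf y$. Take the words of $W_{n,l}$ which begin with $\mathsf x$, replace the first $\mathsf y$ in each by $a$, and call the sum $w$. Then $\Psi^0_{n,l}=\pm v(\Tr w)$; the sign $(-1)^{s_1}$ of \cite{Sh2} is the Koszul sign. On the other hand, $\Phi_{n,n+2l-1}$ is a nonzero multiple of $\Tr(aW_{n,l-1})$.

Under the trace, $\delta$ acts as $\delta+\ad a$, which takes $a$ to $\mathsf y$ and kills $\mathsf x$ and $\mathsf y$. So, as formal cyclic words,
$$
\delta\Tr w=\tfrac n{n+l}\Tr W_{n,l},\qquad
\delta\Tr(aW_{n,l-1})=\tfrac l{n+l}\Tr W_{n,l}.
$$
Cyclic words in $a,\mathsf x$ with $n$ letters $\mathsf x$ form the complex $(\C[a]^{\otimes n})_{\Z/n}$ with differential $a\mapsto a^2$, which is exact in positive degrees. Hence on flat systems $\Psi^0_{n,l}$ differs from $\Psi_{n+2l-1}(\varkappa v)$, for some $\varkappa\ne0$, by the coboundary of a formula.

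(a) By \cite[Theorem~2.3]{Sh2} and Theorem~2.4, $\Psi_{n,l}$ equals $\Psi_{n+2l-1}(c)$ plus the coboundary of a formula, for some $c$. For this type the differential of $\T$ is zero. So uniqueness for flat systems gives $c=\varkappa v$.

(b) Suppose that $\varphi$ is such an expression. Take $Z=M=\C[\hbar]/\hbar^2$ with the trivial action, and $\omega=\hbar\omega_0$ with $0\ne\omega_0\in\wedge^3\g^*$. Let $\mu_0,\mu_1$ be the basis dual to $1,\hbar$. On every system of this type the trace $\mu_1\Tr$ satisfies 1), and (i) holds. By Theorem~2.4, $\varphi$ for this trace equals $\Psi_{n+2l-1}(c^0\otimes\mu_0+c^1\otimes\mu_1)$ up to the coboundary of a formula, where $c^0,c^1\in\wedge\g$. Equations \eqref{tw} say that $\iota_{\omega_0}c^1=0$, so $c^1$ has no component in $\wedge^n\g$.

A flat system with a scalar trace $\tau$ becomes a system of this type if $\hbar$ acts by zero and $\Tr=\hbar\tau$. Uniqueness for flat systems now gives $c^1=\varkappa v$, a contradiction.
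\end{proof}

\section{Proofs}

For the Key Lemma we first realize $\xi$ by a trace on a curved algebra (3.1, 3.2). We then convert the curved algebra into an ordinary algebra with an outer action (3.3--3.5).

\subsection{}
Write $n=2r+\epsilon$ with $\epsilon\in\{0,1\}$. Let $\Gamma$ be the group generated by $g_1,\dots,g_n$ and $q$, where $g_{2i-1}g_{2i}=qg_{2i}g_{2i-1}$ for $i\le r$ and all other pairs of generators commute. Put $R=\C[\Gamma]$.

The cyclic complex of $R$ splits according to conjugacy classes. Burghelea's theorem (\cite{B}, \cite[7.4]{L}) identifies the summand $HC_*(R)_q$ of a central element $q$ of infinite order with $H_*(\Gamma/\langle q\rangle;\C)$, and Connes' exact sequence with the Gysin sequence of the central extension. Here $\Gamma/\langle q\rangle=\Z^n$, and $S$ is the contraction with the Euler class $\pm\sum g_{2i-1}^*\wedge g_{2i}^*$. Therefore
\begin{equation}\label{van}
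HC_{n+2}(R)_q=0 .
\end{equation}
Moreover, if $\zeta$ generates $HC_n(R)_q$, then $S^r\zeta$ is a nonzero multiple of $[q]$ for $\epsilon=0$, and of $[qg_n^{-1}\otimes g_n]$ for $\epsilon=1$. Fix a primitive cycle $z$ of $\gl_\infty(R)$ which represents $\zeta$.

Let $(\Omega R,\sd)$ be the algebra of noncommutative differential forms, and let $\B=\Omega R*\C[Q]$ be the free product, with $\deg Q=2$. This algebra was studied by Ginzburg and Schedler~\cite{GS}. It is a curved algebra for the derivation
$$
\nabla_0u=\sd u,\qquad\nabla_0\sd u=[Q,u]\quad(u\in R),\qquad\nabla_0Q=0 .
$$
The derivation $\sigma$ with $\sigma|_{\Omega R}=0$ and $\sigma Q=1$ commutes with $\nabla_0$. The space $\B_\natural$ also splits according to conjugacy classes. Let $X$ be its $q$-summand; it is stable under $\nabla_0$ and $\sigma$.

Apply \eqref{Phi} to matrices over $\B$, take the matrix trace, and let $\eta_p\in X^p$ be the $q$-component of $\Phi_{p,n+1}(z)$. Since $\sigma F_t=1$, we have
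\begin{equation}\label{sig}
\sigma\eta_p=\eta_{p-2}.
\end{equation}

\begin{lemma}
There are linear functionals $\lambda$ on $X^\epsilon$ and $\mu$ on $X^{n+1}$ such that $\lambda\nabla_0=0$, $\lambda(\eta_\epsilon)=1$, and $\mu\nabla_0=\lambda\sigma^r$ on $X^n$.
\end{lemma}

\begin{proof}
Let $\tau\colon R\to\C$ be the coefficient of $q$. For $\epsilon=0$ put $\lambda=\tau$. For $\epsilon=1$ put $\lambda(u_0\sd u_1)=\tau(u_0u_1')$, where the prime denotes the derivation $g_n\,\partial/\partial g_n$. Then $\lambda\nabla_0=0$, and $\lambda$ is a cyclic $\epsilon$-cocycle with $\lambda(S^r\zeta)\ne0$.

The operator $S$ is the cup product with the generator of $HC^2(\C)$ \cite[III.1]{C}. So, up to a nonzero factor, $S^r\lambda$ is the cocycle $\tau(u_0\cdots u_n)$ for $\epsilon=0$, and the cocycle $\sum_{i\ \mathrm{odd}}\tau(u_0\cdots u_i'\cdots u_n)$ for $\epsilon=1$. Evaluating it on $\tr z$, we find that $\lambda$ does not vanish on $\Tr(a^{2r+1}(\nabla_0a)^\epsilon)(z)$. Since
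$$
\Phi_{\epsilon,n+1}=\frac1{r!}\int_0^1t^\epsilon(t^2-t)^rdt\cdot\Tr\bigl(a^{2r+1}(\nabla_0a)^\epsilon\bigr),
$$
we may rescale $\lambda$ so that $\lambda(\eta_\epsilon)=1$.

The functional $\lambda\sigma^r$ kills $\nabla_0X^{n-1}$, so $\mu$ exists provided that $H^n(X,\nabla_0)=0$. Filter $X$ by the number of letters $Q$. The filtration is finite in each degree, and the associated differential is $\sd$. The part of $\B_\natural$ with $j\ge1$ letters $Q$ is $((\Omega R)^{\otimes j})_{\Z/j}$. As $H(\Omega R,\sd)=\C$, its cohomology is spanned by $Q^j$, which does not belong to the $q$-summand.

The part without $Q$ is $(\Omega R)_\natural$. By the Connes--Karoubi theorem \cite[2.6.7]{L}, its reduced cohomology in degree $n$ is the kernel of $B\colon\overline{HC}_n(R)\to\overline{HH}_{n+1}(R)$. This identification respects conjugacy classes, and reduction does not affect the $q$-summand. So the $q$-summand of the kernel is $S(HC_{n+2}(R)_q)$, which is zero by \eqref{van}.
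\end{proof}

\subsection{}
\begin{lemma}
Let $(W,d)$ be a complex with an operator $h$ of degree $3$ such that $h^2=dh+hd=0$. Let $\xi_p\in W^p$, $p=n,n-2,\dots,\epsilon$, satisfy $d\xi_p=h\xi_{p-2}$ for $p\le n-2$, where $\xi_p=0$ for $p<0$. Then there is a map $f\colon X\to W$ of degree $0$ with $f(\eta_p)=\xi_p$ for $p=n,n-2,\dots,\epsilon$ and
\begin{equation}\label{f}
df=f\nabla_0+hf\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=d\xi_n-h\xi_{n-2}$, so that $d\rho=0$ and $h\rho=h\,d\xi_n$. Define
$$
f(u)=\begin{cases}
\lambda(\sigma^ju)\,\xi_{\epsilon+2j},&u\in X^{\epsilon+2j},\ 0\le j\le r,\\
\mu(u)\,\rho,&u\in X^{n+1},\\
-\mu(\sigma u)\,h\xi_n,&u\in X^{n+3},
\end{cases}
$$
and $f=0$ in the other degrees. By \eqref{sig}, $f(\eta_p)=\xi_p$.

We check \eqref{f} on $X^p$. For $p<n$ it follows from the equations for $\xi$ if $n-p$ is even, and from $\lambda\nabla_0=0$ if $n-p$ is odd. For $p=n$ and $p=n+2$ it follows from $\mu\nabla_0=\lambda\sigma^r$. For $p=n+1$, $n+3$, $n+5$ it follows from $d\rho=0$, $h\rho=h\,d\xi_n$, $h^2=0$ respectively. In the other degrees all terms vanish.
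\end{proof}

\subsection{}
The next construction was suggested by the passage from differential graded rings to cosimplicial rings in~\cite{CC}. Let $I\subset U$ be the augmentation ideal. The exterior algebra $\wedge U$ has odd generators $\psi_u$ of degree $-1$, linear in $u\in U$. The Lie algebra $\g$ acts on it by the derivations $x\psi_u=\psi_{xu}$, which preserve $\wedge I$. The cochain $\psi\colon x\mapsto\psi_x$ is an even element of $C^*(\g;\wedge I)$. It satisfies $d_\g\psi=0$, where $d_\g$ is the Chevalley--Eilenberg differential, because $xy-yx=[x,y]$ in~$U$.

Let $Y=\bigoplus_{p\ge0}Y^p$ be a graded $\g$-module with an equivariant operator $\nabla_Y$ of degree $1$. Put
$$
G(Y)=\bigoplus_p\wedge^pI\otimes Y^p,\qquad D_x=x+\psi_x\nabla_Y,
$$
where $x$ acts diagonally. The Chevalley--Eilenberg formula for the operators $D_x$ gives the operator $\nabla=d_\g+\psi\nabla_Y$ on $C^*(\g;G(Y))$. Define
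$$
\Pi\colon C^*(\g;Y)\to C^*(\g;G(Y)),\qquad \Pi(y)=\psi^py\quad\text{for }y\in C^*(\g;Y^p).
$$
It takes elements of total degree $k$ to $k$-cochains. Since $\psi$ is even and closed,
\begin{equation}\label{Pi}
\nabla^2=\psi^2\nabla_Y^2,\qquad \nabla\,\Pi=\Pi\,(d_\g+\nabla_Y).
\end{equation}
In particular, if $Y$ is a complex, the $D_x$ make $G(Y)$ a $\g$-module. If $Y$ is a graded algebra on which $\g$ and $\nabla_Y$ act by derivations, then $G(Y)$ is an ordinary algebra, the $D_x$ are derivations, and $\Pi$ is multiplicative.

\subsection{}
Let $P=U\otimes\wedge\g$ be the standard resolution of the trivial module. It is a cocommutative differential graded coalgebra in $\g$-modules. Hence $K=\Hom_\C(P,Z)$ is a commutative differential graded algebra, which contains $Z$ and on which $\g$ acts by derivations. Likewise $E=\Hom_\C(P,M)$ is an equivariant differential graded $K$-module. Its invariants are $(E^p)^\g=C^p$.

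\begin{lemma}
There is a $U_Z$-linear map $\pi\colon G(E)\to M$ such that $\pi\Pi(w)=\pm w$ for $w\in(E^p)^\g=C^p$, the sign depending only on $p$.
\end{lemma}

\begin{proof}
Give $\wedge U$ the differential $\partial'$ which takes $\psi_1$ to $-1$ and kills $\psi_u$ for $u\in I$. It is equivariant and acyclic. For $p\geq0$ the module $\wedge^{p+1}U$ is a direct summand of $U^{\otimes(p+1)}$, which is free on $1\otimes U^{\otimes p}$. So $P'=\wedge U/\C$ is, up to a shift, a projective resolution of the trivial module.

We have $d_\g\psi_1=\psi$, whence $(d_\g+\partial')\sum_p\psi_1\psi^p=-1$, which is zero in $P'$. So $\sum_p\psi_1\psi^p$ is a morphism of resolutions $\Theta\colon P\to P'$. It takes $x_1\wedge\dots\wedge x_p$ to $\pm p!\,\psi_1\psi_{x_1}\cdots\psi_{x_p}$.

We claim that $\Theta$ is split injective in each degree. Choose a linear projection $\varrho\colon U\to\g$ with $\varrho(1)=0$, and define a $U$-linear map $s\colon U^{\otimes(p+1)}\to P_p$ by
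$$
s(1\otimes u_1\otimes\dots\otimes u_p)=1\otimes\varrho u_1\wedge\dots\wedge\varrho u_p .
$$
Suppose that one factor of a decomposable tensor $u\in U^{\otimes p}$ is $1$, and let $u'$ be $u$ with this factor replaced by $x\in\g$. The identity $x\otimes u=x(1\otimes u)-1\otimes xu$ gives $s(x\otimes u)=-s(1\otimes u')$. Therefore $s$ takes the antisymmetrization of $1\otimes x_1\otimes\dots\otimes x_p$ to $(p+1)!\,x_1\wedge\dots\wedge x_p$, which proves the claim.

The cokernel of $\Theta$ is thus a projective resolution of zero, hence contractible. So $\Theta$ has a left inverse $\kappa\colon P'\to P$ which is a morphism of complexes of $\g$-modules. Let $\pi(g)$ be the image of $\psi_1g\in P'\otimes E$ under $\kappa\otimes1$ followed by the evaluation $P\otimes E\to M$. This composite is $U_Z$-linear and kills boundaries. Since
$$
x(\psi_1g)-\psi_1D_xg=\psi_xg-\psi_1\psi_xd_Eg=-(\partial'+d_E)(\psi_1\psi_xg),
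$$
the map $\pi$ is $U_Z$-linear. The identity $\kappa\Theta=1$ gives $\pi\Pi(w)=\pm w$.
\end{proof}

\subsection{}
\begin{proof}[Proof of the Key Lemma]
Since $P_p$ is free, $H^i(\g;K^p)=0$ for $i>0$. So the inclusion of $K^\g$ into the total complex $C^*(\g;K)$ is a quasi-isomorphism. Hence
$$
\omega=h+(d_\g+d_K)\beta
$$
for a closed $h\in(K^3)^\g$ and some $\beta\in C^*(\g;K)$ of total degree $2$.

\emph{The algebra.} Put $Y=K\otimes\B$, with $\g$ acting on the first factor, and $\nabla_Y=d_K+\nabla_0+h\sigma$. Then $\nabla_Y^2=\ad Q$ and $\nabla_YQ=h$. Let
$$
\A=G(Y),\qquad Q_\A=\Pi(Q+\beta)\in C^2(\g;\A).
$$
The values of $\Pi(\beta)$ lie in the central subalgebra $G(K)$. By \eqref{Pi},
$$
\nabla^2=\ad Q_\A,\qquad\nabla Q_\A=\Pi(h+\omega-h)=\omega .
$$
So we have an outer action. The algebra $\A$ contains $R$. It has a $Z$-linear retraction onto $Z$: project onto $K^0\otimes R$, evaluate at $1\in U$, and apply the augmentation of $R$.

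\emph{The trace.} For $w\in E^\g$ put $\Xi(w)=\pi\Pi(e^\beta w)\in\prod_pC^p$. By \eqref{Pi} and Lemma~3.4,
$$
(d-\omega)\,\Xi=\Xi\,(d_E-h),
$$
and $\Xi$ is the sum of an isomorphism of graded spaces and of terms which raise the degree by positive even amounts. So there is a unique $\xi'=(\xi'_n,\xi'_{n-2},\dots)$ in $E^\g$ such that $\Xi(\xi')$ agrees with $\xi$ in degrees $\le n$. Since $(d-\omega)\xi$ lies in degrees $>n$, so does $(d_E-h)\xi'$.

Apply Lemma~3.2 to $W=E^\g$ and $\xi'$. Compose the resulting map with the projection $\B\to X$, and extend it $K$-linearly to $f\colon Y\to E$. This is an equivariant graded trace, and $d_Ef=f\nabla_Y$ by \eqref{f}. Hence $\Tr=\pi\circ G(f)$ makes $\A$ a system.

\emph{The cycle.} The image of $z$ in $\gl_\infty(\A)$ is primitive. On matrices over $R$ we have $\nabla a=\Pi(\nabla_0a)$. So the element $F_t$ for $\A$ is obtained from the element $F_t$ for $\B$ by adding $\beta$ and applying $\Pi$. As $\beta$ is even and central,
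$$
\sum_p\Phi_{p,n+1}(z)=\pi\Pi\Bigl(e^\beta\sum_pf(\eta_p)\Bigr)=\Xi\Bigl(\sum_pf(\eta_p)\Bigr).
$$
In degrees $\le n$ the right side agrees with $\Xi(\xi')$, that is, with $\xi$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem 2.4]
We construct two complexes of $U_Z$-modules, $T$ and $L$, which represent twisted chains and formulas, and show that $\Phi$ is a homotopy equivalence between them.

\emph{Step 1: the complexes.} On $\F^e=\F\otimes_Z\F^{\mathrm{op}}$ the derivations $D_x$ and the cochain $Q\otimes1-1\otimes Q$ satisfy \eqref{comm}, and they satisfy \eqref{bian} with right side zero. They therefore define a Lie algebra extension $\F^e\oplus\g$. By the Poincar\'e--Birkhoff--Witt theorem, the crossed product
$$
\mathcal U=\F^e\otimes_{U(\F^e)}U(\F^e\oplus\g)
$$
is free over $\F^e$ on the ordered monomials in a basis of $\g$. A $\mathcal U$-module is an $\F$-bimodule, central over $Z$, with operators $D_x$ which obey the Leibniz rule and \eqref{comm}. Hence the algebra with an outer action freely generated over $\F$ by a superspace $V$ is the tensor algebra $J(V)=T_\F(\mathcal U\otimes V)$.

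Take $J=J(\C a)$ with $a$ odd. Let $\delta$ be its odd $\F$-linear derivation which commutes with the $D_x$ and takes $a$ to $-a^2$. For $m\ge1$ let $L^m$ be the part of $J_\natural$ of degree $m$ in $a$. Then $L$ is a complex of $U_Z$-modules, and
$$
L^m=(\widetilde L^m)_{\Z/m},\qquad \widetilde L^m=\F^{\otimes_Zm}\otimes U^{\otimes m}.
$$
Here $\widetilde L^m$ is the module of cyclic words $u_1\cD_1a\cdots u_m\cD_ma$ with a marked first letter $a$, the $\cD_i$ being ordered monomials.

Let $T^m$ be the sum of the modules $U_Z\otimes\wedge^p\g$ for $p=m-1,m-3,\dots$. The module $U_Z\otimes\wedge^p\g$ represents the functor $C^p(\g;-)$, so $d-\omega$ defines a differential $T^m\to T^{m+1}$. Formula \eqref{Phi} and the proof of Lemma~1.2 make sense in the algebra $C^*(\g;J)$. They give elements $\Phi_{p,m}\in C^p(\g;L^m)$. As in \eqref{chain}, after a choice of signs these form a $U_Z$-linear morphism of complexes $\Phi\colon T\to L$.

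\emph{Step 2: the associated graded morphism.} Filter $L$ by the total number of derivatives applied to the letters $a$. Filter $T$ by the order in $U_Z$ plus $p$. The differentials and $\Phi$ preserve these filtrations, and $\gr U_Z=Z\otimes S\g$, where $S\g$ is the symmetric algebra. On passing to $\gr$, all terms which involve $Q$, $\omega$, the bracket of $\g$ or derivatives of the coefficients disappear. Using $\F=Z\oplus\overline\F$ we obtain
$$
\gr T=Z\otimes T_0,\qquad
\gr L=(Z\otimes L_0)\oplus\bigoplus_{j\ge1}\bigl((\overline\F\otimes J_0)^{\otimes_Zj}\bigr)_{\Z/j},
\qquad\gr\Phi=1\otimes\Phi_0 .
$$
Here $\Phi_0\colon T_0\to L_0$ is our morphism for abelian $\g$, $\F=Z=\C$ and $Q=0$, and $J_0=\bigoplus_{m\ge1}(S\g)^{\otimes m}$ is the complex of nonempty words in the derivatives of~$a$.

The terms of $J_0$, $T_0$ and $L_0$ are projective graded $S\g$-modules. Since $S\g$ has finite global dimension, an acyclic complex of such modules is contractible. Let $O=\C[\g]$. The complex $J_0$ is the graded dual of the bar complex $(O^{\otimes m},b')$, which is acyclic because $O$ has a unit. So all summands of $\gr L$ with $j\ge1$ are contractible.

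The graded dual of $\Phi_0$ is a morphism
$$
C^\lambda_{m-1}(O)\to\Omega_O^{m-1}\oplus\Omega_O^{m-3}\oplus\cdots,
$$
where the target has the de~Rham differential. In positive weight the homology of the target is $\Omega_O^{m-1}/d\Omega_O^{m-2}$. The induced map is a nonzero multiple of $f_0\otimes\dots\otimes f_{m-1}\mapsto f_0\,df_1\cdots df_{m-1}$, and this is an isomorphism by the computation of the cyclic homology of a polynomial algebra \cite[3.2.5]{L}. In weight zero, $T_0^m$ and $L_0^m$ vanish for even $m$. For odd $m$ both are lines, and $\Phi_{0,m}$ is a nonzero multiple of the generator $\Tr a^m$. Thus $\Phi_0$ is a quasi-isomorphism, and the cone of $\gr\Phi$ is contractible over $Z\otimes S\g$.

\emph{Step 3: lifting the contraction.} Each of $T^m$ and $\widetilde L^m$ is induced, as a filtered module, from a graded $Z$-module. For $\widetilde L^m$ take the span of the words with $\cD_1=1$; the map from the induced module is an isomorphism on $\gr$. Also, the filtrations of $T^m$ and $\widetilde L^m$ are split over $Z$ by the ordered monomials. Hence every graded $\gr U_Z$-linear map between their associated graded modules lifts to a filtered $U_Z$-linear map. The same holds for the filtered direct summands $L^m\subset\widetilde L^m$.

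Lift the contraction of Step~2 to an operator $s$ on the cone of $\Phi$. The commutator of $s$ with the differential induces the identity on $\gr$. It is therefore invertible, as the filtration is exhaustive and bounded below. So the cone is contractible, and $\Phi\colon T\to L$ is a $U_Z$-linear homotopy equivalence.

\emph{Step 4: formulas.} For a $U_Z$-module $V$, let $\mathcal L(V)$ be the space of functionals on $\Hom_{U_Z}(V,M)$ spanned by $\varphi\mapsto\mu(\varphi(u))$, where $\mu\in M^*$ and $u\in V$. This is an additive functor. Since $\dim\g<\infty$, we have $\mathcal L(T^{n+1})=\T_n$.

A system over $\F$ together with elements $A_1,\dots,A_m$ gives a $U_Z$-linear map $\Alt_A\Tr\colon L^m\to M$. Every $U_Z$-linear map $L^m\to M$ arises in this way. Indeed, let $\A$ be freely generated over $\F$ by even elements $A_1,\dots,A_m$. Alternation identifies $L^m$ with the skew-symmetric multilinear part of $\A_\natural$. This is a direct summand, so the given map extends to a trace which makes $\A$ a system.

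Consequently $\mathcal L(L)$ is the complex of formulas, and $\mathcal L(\Phi)$ is the map $c\mapsto\pm\Psi_{n+1}(c)$. By Step~3 this map is a homotopy equivalence, which proves the theorem.
\end{proof}

\end{document}
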